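\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand\unnumberedfootnote[1]{{\renewcommand{\thefootnote}{}\footnotetext{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpf}{\noindent{\sc Proof: }}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\sc Step #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{``Trees under rough attack'': a Ray--Knight representation of\\ Feller's branching diffusion with measurable interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

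\begin{document}
\maketitle
\unnumberedfootnote{\emph{AMS subject classification.} {\tt 60J55} (Primary) {\tt 60J80, 60H10} (Secondary).}
\unnumberedfootnote{\emph{Keywords and phrases.} Ray--Knight representation, branching with interaction, exploration process, local time, white noise, local set.}

\begin{abstract}
We represent the diffusion $dZ=\sigma\sqrt Z\,dW+f(Z)\,dt$ by the local times of a self-interacting exploration path $H$, for every locally bounded measurable $f$ with $f(0)=0$ and $f(z)\le\delta+\theta z$, where $\delta<\sigma^2/2$. The constant $\sigma^2/2$ is sharp. Earlier representations with a nonlinear interaction use a drift involving $f'$ and rest on Girsanov's theorem. Our equation for $H$ contains no derivative. Its solution is unique in law whenever $f$ has one-sided limits, in particular for all continuous $f$. In this class, $H$ is a semimartingale exactly when $f$ has locally bounded variation, and it is locally absolutely continuous with respect to reflected Brownian motion exactly when $f$ has a locally square integrable derivative. The main tool is a comparison principle for anticipating solutions of equations driven by a space-time white noise.
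\end{abstract}

\section{Introduction}
A \emph{Feller branching diffusion with interaction} is a solution, absorbed at $0$, of the SDE
\begin{equation}\label{feller}
dZ_t=\sigma\sqrt{Z_t}\,dW_t+f(Z_t)\,dt,\qquad Z_0=x>0.
\end{equation}
It describes a large population with offspring variance $\sigma^2>0$, in which $f$ accounts for competition or cooperation. The logistic case $f(z)=\theta z-\gamma z^2$ was analysed by Lambert \cite{La}.

By the \emph{local time} of a continuous path $H\ge0$ we mean a jointly continuous function $L_s(t)$, $s,t\ge0$, such that $\int_0^s\varphi(H_v)\,dv=\int_0^\infty\varphi(t)L_s(t)\,dt$ for all Borel $\varphi\ge0$. We put
\begin{equation}\label{Sx}
S_x:=\inf\{s\ge0:\ L_s(0)\ge x\}.
\end{equation}
If $H$ is reflected Brownian motion with variance parameter $4/\sigma^2$, then $L$ is $\sigma^2/4$ times its semimartingale local time, and by the theorem of Ray and Knight $t\mapsto L_{S_x}(t)$ solves \eqref{feller} with $f=0$. One may think of $H$ as exploring a genealogical forest from left to right. The individual visited at time $s$ lives at time $H_s$, and $L_s(H_s)$ is the mass of the contemporaries to its left.

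Le, Pardoux and Wakolbinger \cite{LePW} extended this representation to the logistic case by letting each individual be attacked by those to its left; see also \cite{PW}. In our normalization their exploration path obeys
\begin{equation}\label{old}
H_s=\frac2\sigma B_s+\frac2{\sigma^2}L_s(0)+\frac2{\sigma^2}\int_0^sf'(L_v(H_v))\,dv,
\end{equation}
where $B$ is a standard Brownian motion. Ba and Pardoux \cite{BP} treated all $f\in C^1$ with $f(0)=0$ and $f'$ bounded above. Li, Pardoux and Wakolbinger \cite{LiPW} added jumps under the same hypothesis on $f$. On the real line, Brownian motions with such a drift were introduced by Norris, Rogers and Williams \cite{NRW}, and studied by Raimond and Schapira \cite{RS} for bounded measurable drifts, which correspond to Lipschitz $f$. All these constructions rely on Girsanov's theorem. The pruning construction of Berestycki, Fittipaldi and Fontbona \cite{BFF} does not, but it requires $f$ to be concave with a locally Lipschitz derivative.

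Equation \eqref{feller} needs no smoothness of $f$. It makes sense, for instance, when a population is harvested at a constant rate above a threshold. We show that the Ray--Knight representation needs no smoothness either. Our standing assumption is that $f:\R_+\to\R$ is Borel and locally bounded, with
\begin{equation}\label{hyp}
f(0)=0,\qquad f(z)\le\delta+\theta z\quad(z\ge0),\qquad\text{for some }0\le\delta<\sigma^2/2,\ \theta>0.
\end{equation}
We call $f$ \emph{regulated} if it has one-sided limits everywhere. Continuous functions and functions of locally bounded variation are regulated.

For smooth $f$ the integral in \eqref{old} equals $\int_0^\infty f(L_s(t))\,dt$, an identity also used in \cite{RS}. We therefore fix $x>0$ and $K\in(0,\infty]$, and consider the equation
\begin{equation}\label{new}
H_s=\frac2\sigma B_s+\frac2{\sigma^2}L_s(0)+\frac2{\sigma^2}\int_0^Kf(L_s(t))\,dt,\qquad s\le S_x.
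\end{equation}
The main case is $K=\infty$. A finite $K$ switches the interaction off at time $K$, and serves to represent populations that may survive forever. A \emph{weak solution} consists of a filtration $(\mathcal F_s)$, an $(\mathcal F_s)$-Brownian motion $B$, and a continuous adapted process $H\ge0$ with local time $L$, such that \eqref{new} holds for all finite $s\le S_x$. We freeze $H$ and $L$ after $S_x$. The process $H$ is not assumed to be a semimartingale.

\begin{proposition}\label{exun}
Equation \eqref{new} has a weak solution. If $f$ is regulated, its law is unique.
\end{proposition}

Following Dawson and Li \cite{DL}, we couple all initial masses and initial times by means of a white noise $W$ on $(0,\infty)^2$. Let $\chi:=\one_{[0,K)}$. For $r\ge0$ and $a>0$ let $Z^{r,a}$ be the solution, absorbed at $0$, of
\begin{equation}\label{flow}
Z^{r,a}_t=a+\int_r^t\chi(y)f(Z^{r,a}_y)\,dy+\sigma\int_r^t\int_0^{Z^{r,a}_y}W(dy,du),\qquad t\ge r.
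\end{equation}
This solution is strong and pathwise unique (Lemma \ref{sde}). The representation reads as follows.

\begin{theorem}\label{main}
{\rm(i)} There exist a weak solution $H$ of \eqref{new} and a white noise $W$ such that, for all $r\ge0$ and $a>0$, almost surely
\begin{equation}\label{RK}
\big(L_s(r)-a\big)\big(L_s(t)-Z^{r,a}_t\big)\ge0\qquad\text{for all }s\ge0,\ t\ge r.
\end{equation}
If $f$ is regulated, every weak solution admits such a white noise, on an extension of its probability space.

{\rm(ii)} Whenever \eqref{RK} holds, $H$ is a measurable function of $W$, and this function depends only on $\sigma,f,K,x$. Moreover, for every $a\in(0,x]$, almost surely $S_a=\int_0^\infty Z^{0,a}_t\,dt$, this time is finite if and only if $Z^{0,a}$ hits $0$, and in that case
\[
L_{S_a}(t)=Z^{0,a}_t\qquad\text{for all }t\ge0.
\]
In particular, if $K<\infty$, or if the solution of \eqref{feller} dies out a.s., then $L_{S_x}(t)$, $0\le t<K$, solves \eqref{feller}.
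\end{theorem}

Property \eqref{RK} says that the local time profiles never cross the solutions of \eqref{flow}. For logistic $f$ the last assertion is Theorem 1 of \cite{LePW}. The bound $\delta<\sigma^2/2$ cannot be relaxed to $\delta\le\sigma^2/2$, see Remark \ref{sharp}. We do not treat jumps, and for non-regulated $f$ we obtain uniqueness only among the solutions that satisfy \eqref{RK}.

The next result shows exactly how far a change of measure can reach. By Theorem \ref{main}, replacing a regulated $f$ by its right-continuous version on $(0,\infty)$ does not alter the law of $H$.

\begin{theorem}\label{reg}
Let $f$ be regulated and right-continuous on $(0,\infty)$, and let $H$ solve \eqref{new}.

{\rm(i)} $H$ is a semimartingale if and only if $f$ has bounded variation on every interval $[0,z]$.

{\rm(ii)} The law of $(H_v)_{v\le s}$ is, for every $s$, absolutely continuous with respect to the corresponding law for $f=0$ if and only if, on every interval $[0,z]$, $f$ is absolutely continuous with $f'\in L^2$.
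\end{theorem}

Thus neither $f(z)=\sqrt z-z^2$ nor threshold harvesting is accessible by a Girsanov transform of reflected Brownian motion. For a continuous nowhere differentiable $f$, the exploration path is not even a semimartingale.

In Section \ref{secT} we prove a Tanaka formula for solutions of \eqref{new}. It yields an equation for $t\mapsto L_s(t)$ that resembles \eqref{flow}, except that the profile might anticipate the noise. Section \ref{secC} provides a comparison principle that tolerates such anticipation. We use it in Section \ref{secR} to prove \eqref{RK} for regulated $f$. In Section \ref{secE} we construct a solution for measurable $f$, and Section \ref{secP} completes the proofs. The facts we need about \eqref{flow} and about absolute continuity are gathered in an Appendix.

Several ideas are borrowed. The white noise attached to $H$ in Lemma \ref{noise} is the one that A\"id\'ekon, Hu and Shi \cite{AHS1} introduced for perturbed reflecting Brownian motion. Brownian motions perturbed at an extremum, see \cite{CPY,CD}, correspond to the case where $f$ is constant on $(0,\infty)$. The reconstruction of a path from its local time profiles goes back to T\'oth and Werner \cite{TW}; see also \cite{AHS2}. It has recently been carried out by Yu \cite{Yu} and by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} for self-similar models whose profiles are powers of Bessel processes. Our local sets are a white noise analogue of those of Schramm and Sheffield \cite{SS}.

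\section{A Tanaka formula for the exploration path}\label{secT}
Put $c=4/\sigma^2$. We replace $H_s$, $B_s$, $L_s(t)$, $f(z)$ by $H_{s/c}$, $\sqrt cB_{s/c}$, $cL_{s/c}(t)$, $cf(z/c)$, and rescale $Z$ and $W$ accordingly. In this way we assume from now on that $\sigma=2$ and $\delta<2$. Equation \eqref{new} becomes
\begin{equation}\label{eqH}
H_s=B_s+\tfrac12L_s(0)+\tfrac12A_s,\qquad A_s:=\int_0^\infty\chi(t)f(L_s(t))\,dt.
\end{equation}

The function $s\mapsto L_s(t)$ is nondecreasing, and is constant on intervals where $H\ne t$. Also $L_s(t)=0$ for $t\ge\max_{[0,s]}H$. It follows that $s\mapsto\int_Ih(L_s(t))\,dt$ is continuous for every interval $I$ and every locally bounded Borel $h$ with $h(0)=0$. A monotone class argument and a change of variables give, for Borel $\varphi\ge0$,
\begin{equation}\label{occ}
\int_0^s\varphi(H_v,L_v(H_v))\,dv=\int_0^\infty dt\int_0^{L_s(t)}\varphi(t,u)\,du,\qquad s\le S_x.
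\end{equation}
We localize with the stopping times
\[
\rho_M:=S_x\wedge M\wedge\inf\{s:\ H_s\ge M\text{ or }\max_tL_s(t)\ge M\}.
\]
Every finite $s\le S_x$ satisfies $s\le\rho_M$ for large $M$.

\begin{proposition}\label{tanaka}
Let $f$ be regulated and let $H$ be a weak solution. For $0\le t\le t'$, almost surely for all finite $s\le S_x$,
\begin{equation}\label{T}
L_s(t')-L_s(t)=\int_t^{t'}\big[\chi(y)f(L_s(y))-2\cdot\one_{\{y<H_s\}}\big]dy+2\int_0^s\one_{\{t<H_v\le t'\}}\,dB_v.
\end{equation}
\end{proposition}

\bpf We derive an It\^o formula from Taylor's formula along partitions, in the manner of F\"ollmer \cite{Fo}. Let $\tau=s\wedge\rho_M$ and $\eps>0$. Put $s_0=0$ and $s_{i+1}=\tau\wedge\inf\{v>s_i:|H_v-H_{s_i}|=\eps\}$. Let $n_\eps$ be the first $i$ with $s_i=\tau$, and write $\Delta_i$ for increments over $[s_i,s_{i+1}]$. By the occupation formula the mesh is at most $2\eps M$. Consider the signed measures
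\[
\mu_i(dy):=\tfrac12\Delta_iL(0)\,\delta_0(dy)+\tfrac12\chi(y)\,\Delta_i[f(L(y))]\,dy .
\]
Then $\mu_i$ is carried by $[H_{s_i}-\eps,H_{s_i}+\eps]$, and $\Delta_iH=\Delta_iB+\mu_i(\R_+)$.

\step1 We claim that, as $\eps\to0$, $n_\eps\eps^2$ is bounded in probability and
\begin{equation}\label{small}
\sum_i\|\mu_i\|^2+\eps\sum_i\|\mu_i\|\to0\quad\text{in probability},
\end{equation}
where $\|\cdot\|$ is the total variation norm. Given $\eta>0$, there is a step function $g$ with $|f-g|\le\eta$ on $[0,M]$, because $f$ is regulated. Let $G(z)$ be the variation of $g$ on $[0,z]$. Then
\[
\|\mu_i\|\le w_i+2\eta\eps,\qquad w_i:=\tfrac12\Delta_iL(0)+\tfrac12\int\Delta_i[G(L(y))]\,dy.
\]
By telescoping, $\sum w_i\le M(1+G(M))$. Furthermore $\max w_i\le\max\Delta_iL(0)+\eps G(M)\to0$. Hence $\sum w_i^2\to0$. Now
\[
(n_\eps-1)\eps^2\le\sum(\Delta_iH)^2\le2\sum(\Delta_iB)^2+4\sum w_i^2+16\eta^2n_\eps\eps^2 ,
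\]
and the choice $\eta=1/8$ shows that $n_\eps\eps^2$ is bounded in probability. For arbitrary $\eta$, the left side of \eqref{small} is at most $o(1)+(8\eta^2+2\eta)n_\eps\eps^2$. This proves the claim.

\step2 Let $\Phi\in C^3$ with $\Phi(0)=\Phi'(0)=0$. Since $\Phi'(H_{s_i})\mu_i(\R_+)=\int\Phi'd\mu_i+O(\eps\|\mu_i\|)$,
\[
\Phi(H_\tau)=\sum\Phi'(H_{s_i})\Delta_iB+\sum\int\Phi'd\mu_i+\frac12\sum\Phi''(H_{s_i})(\Delta_iH)^2+O\Big(\eps\sum\|\mu_i\|+n_\eps\eps^3\Big).
\]
The second sum telescopes. In the third, \eqref{small} allows us to replace $\Delta_iH$ by $\Delta_iB$. Riemann sums along stopping times with vanishing mesh converge in probability (\cite{Pr}, Chapter II), so
\[
\Phi(H_\tau)=\int_0^\tau\Phi'(H_v)\,dB_v+\frac12\int\Phi'(y)\chi(y)f(L_\tau(y))\,dy+\frac12\int\Phi''(y)L_\tau(y)\,dy.
\]
Take for $\Phi''$ a smooth probability density on $(t,t+1/k)$, and let $k\to\infty$ and then $M\to\infty$. This gives
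\begin{equation}\label{T0}
(H_s-t)^+=\int_0^s\one_{\{H_v>t\}}\,dB_v+\frac12\int_t^\infty\chi(y)f(L_s(y))\,dy+\frac12L_s(t).
\end{equation}
By continuity, \eqref{T0} holds for all finite $s\le S_x$ simultaneously. Subtracting the identities for $t$ and $t'$ yields \eqref{T}.
\epf

\section{Comparison of two local sets of a white noise}\label{secC}
In this section $W$ is a white noise on $Q=(0,\infty)^2$. Lebesgue measure is denoted by $|\cdot|$, and inclusions in $Q$ are understood up to null sets. The \emph{subgraph} of a continuous function $Z\ge0$ on a compact interval is the set $\{(t,u):0<u<Z_t\}$.

\begin{definition}
Let $\mathcal A$ be a $\sigma$-field and $D$ the subgraph of an $\mathcal A$-measurable random function. We call $(D,\mathcal A)$ a \emph{local set} if, for every $\varphi\in L^2(Q)$, the conditional law of $W(\varphi)$ given $\mathcal A$ is Gaussian, with variance $\int_{D^c}\varphi^2$ and with a mean $W_D(\varphi)$ that vanishes a.s.\ on $\{\int_D\varphi^2=0\}$.
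\end{definition}

We identify an interval $I$ with the strip $I\times(0,\infty)$. We define $W_D(I)$ as $W_D(\one_{I\cap J})$ on the event $\{D\subset J\}$, for bounded deterministic $J$. These definitions are consistent as $J$ varies.

Besides forward equations such as \eqref{flow} we use \emph{backward equations}
\begin{equation}\label{back}
X_t=a+\int_t^rb(y,X_y)\,dy-2\int_t^r\int_0^{X_y}W(dy,du),\qquad0\le t\le r.
\end{equation}
They are It\^o equations in the time $r-t$, so $X_t$ is a function of the noise in the strip $[t,r]$.

\begin{lemma}\label{strong}
The subgraph $D$, over a compact interval, of a pathwise unique strong solution of a forward or backward equation is a local set for a suitable $\mathcal A$. The stochastic integral over $I$ in that equation equals $W_D(I)$.
\end{lemma}
\bpf Let $\hat W$ be an independent copy of $W$. Using It\^o integrals in the appropriate direction, define $W_1=\one_DW+\one_{D^c}\hat W$ and $W_2=\one_{D^c}W+\one_D\hat W$. By L\'evy's characterization these are independent white noises. The solution also solves the equation driven by $W_1$, so it is adapted to the filtration of $W_1$. Since $W(\varphi)=\int\varphi\one_D\,dW_1+\int\varphi\one_{D^c}\,dW_2$, we can take $\mathcal A=\sigma(W_1)$.
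\epf

For the rest of this section, $(D,\mathcal A)$ and $(D',\mathcal A')$ are local sets, and $D'$ is $\sigma(W)$-measurable. They are the subgraphs of functions $Z$ and $Y$, whose domains contain an interval $[r,R]$. We put
\[
V:=Z-Y,\qquad\alpha^\pm(I):=\int_IV_t^\pm\,dt\quad\text{for }I\subset[r,R].
\]
Thus $\alpha^+(I)$ and $\alpha^-(I)$ are the areas of $I\cap(D\setminus D')$ and $I\cap(D'\setminus D)$. The next lemma defines the noise carried by these two regions.

\begin{lemma}\label{two}
There are random variables $N^\pm(I)$, a.s.\ additive in the interval $I$, such that $W_D(I)-W_{D'}(I)=N^+(I)-N^-(I)$ and, for all $\lambda\in\R$ and $E\in\mathcal A$,
\begin{equation}\label{expo}
\E\big[e^{\lambda N^+(I)-\lambda^2\alpha^+(I)/2}\big]\le1,\qquad
\E\big[e^{\lambda N^-(I)-\lambda^2\alpha^-(I)/2};E\big]\le\P(E).
\end{equation}
\end{lemma}
\bpf The proof is an optional sampling argument for a set-indexed filtration; compare \cite{Ku}.

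\step1 Let $\mathcal J$ be the family of finite unions of dyadic squares. For $J\in\mathcal J$ let $\mathcal G_J$ be generated by $W|_J$, the null sets, and the events $E\cap\{D\subset J\}$ with $E\in\mathcal A$. These $\sigma$-fields increase with $J$. If $\varphi$ vanishes off $J$ and $\psi$ vanishes on $J$, the definition of a local set gives
\[
\E\big[e^{iW(\varphi)+iW(\psi)};E\cap\{D\subset J\}\big]=\E\big[e^{iW(\varphi)};E\cap\{D\subset J\}\big]\,e^{-\|\psi\|_2^2/2}.
\]
Hence $W|_{J^c}$ is independent of $\mathcal G_J$. For the same reason it is independent of the pair $(W|_J,\one_{\{D'\subset J\}})$. Since $D'$ is a function of $W$, we obtain $\one_{\{D'\subset J\}}=\P(D'\subset J\mid W)=\P(D'\subset J\mid W|_J)$. Therefore $\{D'\subset J\}\in\mathcal G_J$.

\step2 Call a $\mathcal J$-valued random set $C$ a stopping set if $\{C=J\}\in\mathcal G_J$ for all $J$. Put $e(S)=\exp(\lambda W(I\cap S)-\lambda^2|I\cap S|/2)$. Let $C\subset C'$ be stopping sets, and let $E$ be an event with $E\cap\{C=J\}\in\mathcal G_J$ for all $J$. For $O\in\mathcal J$ we apply Step 1 twice:
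\begin{align*}
\E[e(C'\setminus C);E,\,C'\subset O]&=\sum_{J\subset J'\subset O}\E[e(O\setminus J);E,\,C=J,\,C'=J']\\
&\le\sum_{J\subset O}\E[e(O\setminus J);E,\,C=J]\le\P(E).
\end{align*}
Letting $O\uparrow Q$ we find
\begin{equation}\label{os}
\E[e(C'\setminus C);E]\le\P(E).
\end{equation}

\step3 Let $D_n$ be the union of the dyadic squares of side $2^{-n}$ that meet $D$ in positive measure. Define $D'_n$ likewise, and put $U_n=D_n\cup D'_n$. By Step 1 these are stopping sets, and $E\cap\{D_n=J\}\in\mathcal G_J$ for $E\in\mathcal A$. They decrease with $n$. As subgraphs have null boundaries, they converge in measure to $D$, $D'$ and $D\cup D'$.

Given $\mathcal A$, the variable $W(I\cap D_n)-W_D(I)$ is centred Gaussian with variance $|I\cap(D_n\setminus D)|$. Hence $W(I\cap D_n)\to W_D(I)$ in probability, and the same holds for $D'$. For $m\ge n$, \eqref{os} and Chernoff's bound give
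\[
\P\big(|W(I\cap(U_n\setminus U_m))|>\eta\big)\le2e^{-\eta^2/(2c)}+\P(|U_n\setminus U_m|>c),\qquad\eta,c>0.
\]
So $W(I\cap U_n)$ has a limit $W_U(I)$ in probability. Put $N^+=W_U-W_{D'}$ and $N^-=W_U-W_D$. Fatou's lemma and \eqref{os}, applied to $D'_n\subset U_n$ and to $D_n\subset U_n$, yield \eqref{expo}.
\epf

We record three consequences of \eqref{expo}, writing $(N,\alpha)$ for either pair $(N^\pm(I),\alpha^\pm(I))$. First,
\begin{equation}\label{chern}
\P(|N|>\eta,\ \alpha\le c)\le2e^{-\eta^2/(2c)};\qquad\text{in particular }N=0\text{ a.s.\ on }\{\alpha=0\}.
\end{equation}
Second, suppose that $\E\alpha^\pm(I)<\infty$. Then $N$ is integrable, because $|N|\le\alpha/2+e^{N-\alpha/2}+e^{-N-\alpha/2}$. Using $e^w\ge1+w$ and letting $\lambda\to0$ from both sides, we get
\begin{equation}\label{mean}
\E[N^+(I)]=0,\qquad\E[N^-(I);E]=0\quad(E\in\mathcal A).
\end{equation}
Third, as in the method of mixtures \cite{DKL}, we integrate \eqref{expo} in $\lambda$ against the centred Gaussian law of variance $1/c$. This gives $\E[(1+\alpha/c)^{-1/2}\exp(N^2/(2c+2\alpha))]\le1$. Since $e^{w/2}\ge w^3/48$ for $w\ge0$,
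\begin{equation}\label{self}
\E\bigg[\Big(\frac{|N|}{\sqrt c\,(1+\alpha/c)^{2/3}}\Big)^6\bigg]\le48,\qquad c>0.
\end{equation}

For adapted processes, the next result would express that $V$ has no local time at $0$, as in Le Gall's proof \cite{LG} of the Yamada--Watanabe theorem. Here $V$ need not be a semimartingale.

\begin{proposition}\label{comp}
Assume that $\E\max_{[r,R]}|V|<\infty$ and that, for $r\le t\le t'\le R$, almost surely
\begin{equation}\label{eqV}
V_{t'}-V_t=\int_t^{t'}\beta_y\,dy+2W_D([t,t'])-2W_{D'}([t,t']),
\end{equation}
where $\beta$ is a measurable process and $|\beta|\le\beta^*$ for some $\beta^*\in L^2(\P)$. Then for all such $t,t'$ and all $E\in\mathcal A$,
\begin{align}
\E[V^+_{t'}-V^+_t]&=\E\int_t^{t'}\one_{\{V_y>0\}}\beta_y\,dy,\label{plus}\\
\E[V^-_{t'}-V^-_t;E]&=-\E\Big[\int_t^{t'}\one_{\{V_y<0\}}\beta_y\,dy;E\Big].\label{minus}
\end{align}
\end{proposition}
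\bpf In this proof, dyadic intervals are the closed intervals obtained from $[r,R]$ by repeated halving.

\step1 We show that $V$ grows at most linearly near its zeros. Let $I$ be dyadic of length $\eps$, and let $w=1+\eps^{-1}\max_I|V|$. To each of the $2^k$ dyadic intervals $I'\subset I$ of length $2^{-k}\eps$ we apply \eqref{self} with $c=2^{-k}\eps^2$. Since $1+\alpha^\pm(I')/c\le w$, we obtain
\[
\max_{I'}\big(|N^+(I')|+|N^-(I')|\big)\le\eps\,2^{-k/2}w^{2/3}\xi_{I,k},\qquad\|\xi_{I,k}\|_6\le C2^{k/6}.
\]
The variables $\xi_I:=4\sum_{k\ge0}2^{-k/2}\xi_{I,k}$ are therefore bounded in $L^6$. A subinterval of $I$ with dyadic endpoints is a union of dyadic intervals, at most two of each length. By \eqref{eqV} and continuity, the oscillation of $V$ on $I$ is at most $\eps\beta^*+\eps\xi_Iw^{2/3}$.

If $V$ has a zero in $I$, it follows that $w\le1+\beta^*+\xi_Iw^{2/3}$, and hence that $w\le\kappa_I:=2+2\beta^*+8\xi_I^3$. Thus $\sup_I\E\kappa_I^2<\infty$, and
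\begin{equation}\label{linear}
\max_I|V|\le\eps\kappa_I\quad\text{and}\quad|N^\pm(I)|\le\eps\kappa_I\qquad\text{if $V$ has a zero in }I.
\end{equation}

\step2 Consider the additive interval function
\[
\Delta([t,t']):=V^+_{t'}-V^+_t-\int_t^{t'}\one_{\{V_y>0\}}\beta_y\,dy-2N^+([t,t']).
\]
Let $I$ be dyadic. If $V>0$ on $I$, then $N^-(I)=0$ by \eqref{chern}, and so $\Delta(I)=0$ by \eqref{eqV}. If $V<0$ on $I$, then $N^+(I)=0$, and again $\Delta(I)=0$. Otherwise $|\Delta(I)|\le4|I|\kappa_I$ by \eqref{linear}.

Let $I_n(t)$ be a dyadic interval of length $\eps_n=2^{-n}(R-r)$ containing $t$, and put $d_n(t)=\Delta(I_n(t))/\eps_n$. We have shown that $(d_n)$ is bounded in $L^2(\mu)$, where $\mu=\P\otimes dt$, and that $d_n\to0$ $\mu$-a.e.\ on $\{V\ne0\}$.

\step3 We show that $d_n\to0$ in $\mu$-measure on $\{V=0\}$. Let $q_n(t)$ be the proportion of $I=I_n(t)$ on which $V\ne0$. By Lebesgue's density theorem, $q_n\to0$ $\mu$-a.e.\ on $\{V=0\}$. On this set we examine the three parts of $\Delta(I)$.

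The integral is at most $\eps_n\beta^*q_n$ in absolute value. Next, \eqref{linear} gives $\alpha^+(I)/\eps_n^2\le\kappa_Iq_n$, which tends to $0$ in measure; so $N^+(I)/\eps_n\to0$ in measure by \eqref{chern}. Finally fix $k$, and let $I'$ and $I''$ be the first and last dyadic subintervals of $I$ of length $2^{-k}\eps_n$. When $q_n<2^{-k}$, both contain a zero of $V$. The values of $|V|/\eps_n$ at the endpoints of $I$ are then at most $2^{-k}\kappa_{I'}$ and $2^{-k}\kappa_{I''}$. As $k$ is arbitrary, these values also tend to $0$ in measure.

\step4 By uniform integrability, $d_n\to0$ in $L^1(\mu)$. For dyadic $t\le t'$ and large $n$ we have $\Delta([t,t'])=\int_t^{t'}d_n(y)\,dy$. Hence $\Delta([t,t'])=0$ a.s. Taking expectations and using \eqref{mean}, we obtain \eqref{plus} for dyadic $t,t'$, and then for all $t,t'$ by dominated convergence. Steps 2 and 3 apply equally to $-V$, $-\beta$ and $N^-$, and this gives \eqref{minus}.
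\epf

\section{The local time profiles in the case of a regulated $f$}\label{secR}
In this section $f$ is regulated and $H$ is any weak solution of \eqref{eqH}. Let $D_s$ be the subgraph of $L_s$, and $D_\infty=\bigcup_sD_s$. We take a white noise $\hat W$ independent of $\mathcal F_\infty$, and define
\[
W(\varphi):=\int_0^{S_x}\varphi(H_v,L_v(H_v))\,dB_v+\hat W(\varphi\one_{D_\infty^c}),\qquad\varphi\in L^2(Q).
\]

\begin{lemma}\label{noise}
$W$ is a white noise. For every stopping time $\tau\le\rho_M$, the pair $(D_\tau,\mathcal F_\tau)$ is a local set, and $W_{D_\tau}(I)=\int_0^\tau\one_I(H_v)\,dB_v$.
\end{lemma}
\bpf By \eqref{occ}, the martingale $m_s=\int_0^{s\wedge S_x}\varphi(H_v,L_v(H_v))\,dB_v$ has bracket $\int_{D_s}\varphi^2\le\|\varphi\|_2^2$. Hence $\exp(im+\frac12\langle m\rangle)$ is a bounded martingale. Conditioning first on $\mathcal F_\infty$, we get
\[
\E[e^{iW(\varphi)}\mid\mathcal F_\tau]=e^{-\|\varphi\|_2^2/2}\,\E\big[e^{im_\infty+\langle m\rangle_\infty/2}\mid\mathcal F_\tau\big]=\exp\Big(im_\tau-\frac12\int_{D_\tau^c}\varphi^2\Big).
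\]
The case $\tau=0$ proves the first assertion. The others follow, since a continuous martingale starting from $0$ vanishes where its bracket does.
\epf

In view of \eqref{T} and Lemma \ref{strong}, Proposition \ref{comp} now applies to the difference between $L_\tau$ and any strong solution whose drift is bounded or Lipschitz. Fix $r\ge0$ and $a>0$, and put
\[
\tau^r_a:=\inf\{s:L_s(r)\ge a\},\qquad\tau:=\tau^r_a\wedge\rho_M,\qquad E:=\{\tau^r_a\le\rho_M\}\in\mathcal F_\tau.
\]
We always have $L_\tau(r)\le a$. On $E$ we have $L_\tau(r)=a$ and $H_\tau=r$.

\begin{lemma}\label{lip}
{\rm(i)} Let $g,h$ be bounded Lipschitz functions with $h\le f\le g$ on $[0,M]$. Let $Y^g$ solve \eqref{flow} with $g$ in place of $f$ and without absorption, and let $Y^h$ solve it with $h$ in place of $f$ and with absorption. Then a.s.\ $L_\tau\le Y^g$ on $[r,\infty)$. On $E$, also $L_\tau\ge Y^h$ on $[r,\infty)$.

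{\rm(ii)} Suppose that $f$ is bounded and Lipschitz. Then, on $E$, the profile $L_\tau$ agrees on $[0,r]$ with the solution $X$ of \eqref{back} for $b(y,z)=2-\chi(y)f(z)$.
\end{lemma}
\bpf Let $c$ be a common Lipschitz constant.

(i) Note that $Y^g$ exists because $g(0)\ge0$. The process $V=L_\tau-Y^g$ satisfies \eqref{eqV} with $\beta\le c|V|$, and $V_r\le0$. By \eqref{plus} and Gronwall's lemma, $V^+=0$. Now let $V=L_\tau-Y^h$. On $E$ we have $V_r=0$, and the indicator $\one_{\{y<H_\tau\}}$ in \eqref{T} vanishes for $y\ge r$. If moreover $V_y<0$, then $Y^h$ has not yet been absorbed, and $\beta_y\ge-cV_y^-$. We conclude by \eqref{minus} and Gronwall's lemma.

(ii) For $V=L_\tau-X$ we have $\beta_y=\chi(y)[f(L_\tau(y))-f(X_y)]+2\cdot\one_{\{y\ge H_\tau\}}\ge-c|V_y|$, and $V_r\le0$. So \eqref{plus} gives $\E V_t^+\le c\int_t^r\E V_y^+dy$, whence $V^+=0$. On $E$ we have $V_r=0$ and $|\beta|\le c|V|$ on $[0,r)$, and \eqref{minus} gives $V^-=0$ in the same way.
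\epf

To control the profile near its zeros we need a lower bound at the hitting times $T_p:=\inf\{s:H_s=p\}$, $p>0$. Let $X^p$ solve \eqref{back}, started from $0$ at level $p$, with drift $b(y,z)=2-\delta-\theta z$. This is a Cox--Ingersoll--Ross process, that is, a space-time transform of a squared Bessel process of dimension $2-\delta>0$. In particular
\begin{equation}\label{cir}
X^p_{p-v}\ \text{ has the law of }\ \theta^{-1}(1-e^{-\theta v})\,\Gamma,
\end{equation}
where $\Gamma>0$ is a chi-square variable with $2-\delta$ degrees of freedom.

\begin{lemma}\label{lower}
Almost surely on $\{T_p<\infty\}$, we have $L_{T_p}\ge X^p$ on $[0,p]$.
\end{lemma}
\bpf Let $V=L_{T_p\wedge\rho_M}-X^p$ and $E'=\{T_p\le\rho_M\}$. On $E'$ we have $V_p=0$ and, by \eqref{hyp},
\[
\beta_y=\chi(y)f(L_{T_p}(y))-\delta-\theta X^p_y\le\theta V_y,\qquad y<p.
\]
Hence \eqref{minus} with $t'=p$ gives $\E[V_t^-;E']\le0$. Now let $M\to\infty$.
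\epf

\begin{proposition}\label{profiles}
Almost surely $L_\tau\le Z^{r,a}$ on $[r,\infty)$, with equality on $E$. Consequently $H$ and $W$ satisfy \eqref{RK}.
\end{proposition}
\bpf Let $\zeta$ be the absorption time of $Z^{r,a}$. A regulated function is locally Riemann integrable. So there are bounded Lipschitz functions $g_k,h_k$, locally bounded uniformly in $k$, which satisfy $h_k\le f\le g_k$ on $[0,M]$ and converge to $f$ in $L^1_{\rm loc}$. Lemma \ref{lip}(i) and Lemma \ref{sde}(ii) give the first assertion on $[r,\zeta)$. On $\{\zeta<\infty\}$ we deduce that $L_\tau(\zeta)=0$, and it remains to show that $L_\tau$ vanishes beyond $\zeta$.

We claim that $X^p_\zeta>0$ a.s.\ on $\{\zeta<p\}$. Let $\zeta_n=2^{-n}\lceil2^n\zeta\rceil$. The event $\{\zeta_n=t\}$ depends on the noise below level $t$, and is therefore independent of $X^p_t$. By continuity and \eqref{cir}, for $v,\eta>0$,
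\[
\P(X^p_\zeta<\eta,\ \zeta<p-v)\le\liminf_n\P(X^p_{\zeta_n}<\eta,\ \zeta_n\le p-v)\le\P\big((1-e^{-\theta v})\Gamma<\theta\eta\big).
\]
Letting $\eta\to0$ and then $v\to0$ proves the claim.

If $T_p\le\tau$ for some rational $p>\zeta$, Lemma \ref{lower} would give $L_\tau(\zeta)\ge X^p_\zeta>0$, which is impossible. Hence $\max_{[0,\tau]}H\le\zeta$, and $L_\tau$ vanishes on $[\zeta,\infty)$.

Finally let $s\le\rho_M$. If $L_s(r)<a$, then $s\le\tau$, and $L_s\le L_\tau\le Z^{r,a}$ on $[r,\infty)$. If $L_s(r)>a$, then $E$ occurs and $s\ge\tau$, so $L_s\ge Z^{r,a}$ there. As $M$ is arbitrary, \eqref{RK} follows.
\epf

\section{Convergence of the exploration paths along a Lipschitz approximation}\label{secE}
We now assume only \eqref{hyp}. The functions
\[
f_n(z):=\big((n+1-z)^+\wedge1\big)\;n\int_{(z-1/n)^+}^zf(w)\,dw
\]
are bounded and Lipschitz, and satisfy \eqref{hyp} with the same $\delta$ and $\theta$. They are locally bounded uniformly in $n$, and converge to $f$ in $L^2_{\rm loc}$.

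By Girsanov's theorem we can give reflected Brownian motion the bounded drift $\frac12\chi(H_s)f_n'(L_s(H_s))$. By \eqref{occ} this produces a weak solution $(H^n,L^n,B^n)$ of \eqref{eqH} for $f_n$, with $x+1$ in place of $x$. We stop all three processes at $S^n:=\inf\{s:L^n_s(0)\ge x+1\}$. Section \ref{secR} applies to these solutions; we denote the associated white noises by $W^n$.

Fix a time $s_0$. From \eqref{eqH} and \eqref{hyp},
\[
(2-\delta)\max_{[0,s_0]}H^n\le2\max_{[0,s_0]}B^n+x+1+\theta s_0 .
\]
By \eqref{RK}, $L^n_s$ is dominated by the solution of \eqref{flow} for $f_n$ started from $(0,x+1)$. The maxima of these solutions over a compact interval are tight by Lemma \ref{sde}(iii). Consequently, the probability that $(H^n,L^n)$ belongs to
\[
G_M:=\Big\{\max_{s\le s_0}H_s<M,\ \max_{t\le M}L_{s_0}(t)<M\Big\}
\]
tends to $1$ as $M\to\infty$, uniformly in $n$. We take $M>s_0$, so that $\rho_M\ge s_0\wedge S^n$ on $G_M$. In the next two proofs we omit the index $n$. Constants may depend on $M$, but never on $n$.

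\begin{lemma}\label{Ltight}
The sequence $(L^n)$ is tight in $C(\R_+^2)$.
\end{lemma}
\bpf Up to $\rho_M$, the stochastic integral in \eqref{T} has bracket at most $M|t'-t|$. The Burkholder--Davis--Gundy inequality gives $\E\sup_{s\le\rho_M}|L_s(t')-L_s(t)|^q\le C_q|t'-t|^{q/2}$ for $t,t'\le M$ and $q\ge2$. By Kolmogorov's criterion for Banach space valued processes,
\begin{equation}\label{holder}
\sup_{s\le\rho_M}|L_s(t')-L_s(t)|\le\xi|t'-t|^{1/3},\qquad t,t'\ge0,
\end{equation}
where $\xi\ge1$ and $\E\xi^2\le C$. Let $s<s'\le\rho_M$ and $d=\max_t(L_{s'}(t)-L_s(t))$. By \eqref{holder}, the nonnegative function $L_{s'}-L_s$ is at least $d/2$ on an interval of length $(d/(4\xi))^3$. Its integral is $s'-s$. Hence $d^4\le128\,\xi^3(s'-s)$, which together with \eqref{holder} and $L_0=0$ proves tightness.
\epf

The next estimate substitutes for continuity of $f$. It is uniform in the exploration time.

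\begin{lemma}\label{krylov}
For $0<\eta<M$ there are constants $C_\eta$ and $\omega(\eta)$, with $\omega(\eta)\to0$ as $\eta\to0$, such that for every locally bounded Borel $h$ with $h(0)=0$,
\begin{equation}\label{kr}
\E\Big[\sup_{s\le s_0}\int_0^\infty|h(L_s(t))|\,dt;\,G_M\Big]\le\omega(\eta)\sup_{[0,M]}|h|+C_\eta\|h\|_{L^2[0,M]} .
\end{equation}
This holds for each $(H^n,L^n)$, and for every limit in law of a subsequence.
\end{lemma}
\bpf We treat separately the levels where $L_s\ge\eta$ and those where $0<L_s<\eta$.

\step1 We use the Fourier approach to occupation densities \cite{Be}. Let $\psi\ge0$ be smooth, equal to $1$ on $[\eta,M]$, and supported in $[\eta/2,M+1]$. For a path $Y$ put
\[
J(\lambda,Y):=\int_0^Me^{i\lambda Y_t}\psi(Y_t)\,dt .
\]
Let $Y^{r,a}$ consist of the backward solution of Lemma \ref{lip}(ii) on $[0,r]$, followed by $Z^{r,a}$ on $[r,M]$. On each piece apply It\^o's formula to $F(z)=e^{i\lambda z}\psi(z)/z$. For $|\lambda|\ge1$ we have $F=O(1)$, $F'=O(|\lambda|)$ and $2zF''(z)=-2\lambda^2e^{i\lambda z}\psi(z)+O(|\lambda|)$. The drifts are bounded on the support of $\psi$, uniformly in $n$. Therefore
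\begin{equation}\label{four}
\|J(\lambda,Y^{r,a})\|_q\le C_{q,\eta}|\lambda|^{-1},\qquad q\ge2,
\end{equation}
uniformly in $r\le M$ and $a>0$.

By Lemma \ref{lip}(ii) and Proposition \ref{profiles}, $L_{\tau^r_a}=Y^{r,a}$ on $\{\tau^r_a\le\rho_M\}$. Let $(r,a)$ range over the grid $k^{-1}\mathbb Z^2\cap([0,M]\times(0,M])$. Given $s\le\rho_M$, let $s'$ be the largest of the times $\tau^r_a$ not exceeding $s$, or $0$ if there is none. Then $L_s(r)-L_{s'}(r)\le1/k$ at each grid level $r$. By \eqref{holder}, $\max_t|L_s(t)-L_{s'}(t)|\le3\xi k^{-1/3}$. It follows that
\[
\sup_{s\le\rho_M}|J(\lambda,L_s)|\le\max_{(r,a)}|J(\lambda,Y^{r,a})|+C_\eta|\lambda|\,\xi k^{-1/3}.
\]
Choose $k=\lceil\lambda^6\rceil$. The grid then has $O(\lambda^{12})$ points, and \eqref{four} with $q=48$ shows that the right side has $L^2$-norm at most $C_\eta|\lambda|^{-3/4}$. As $J$ is bounded,
\[
\E[\Xi;G_M]\le C_\eta,\qquad\text{where }\ \Xi^2:=\int_\R\sup_{s\le s_0}|J(\lambda,L_s)|^2d\lambda .
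\]
By Plancherel's theorem, for every $s\le s_0$ the image of the measure $\psi(L_s(t))\,dt$ on $[0,M]$ under $L_s$ has a density whose $L^2$-norm is at most $\Xi$. So, on $G_M$, the levels with $L_s(t)\ge\eta$ contribute at most $\Xi\,\|h\|_{L^2[0,M]}$ to the integral in \eqref{kr}.

\step2 Let $\Upsilon:=\sup_{s\le s_0}|\{t\le M:0<L_s(t)<\eta\}|$. If $L_s(t)>0$, then either $t$ lies within $1/k$ below $\max_{[0,s]}H$, or $t\in[(j-1)/k,j/k]$ for some $j$ with $T_{j/k}\le s$. In the second case $L_s(t)\ge X^{j/k}_t$ by Lemma \ref{lower}. By \eqref{cir},
\[
\E[\Upsilon;G_M]\le\omega(\eta):=\inf_{k\ge1}\Big\{\frac1k+kM\int_0^{1/k}\P\big((1-e^{-\theta v})\Gamma<\theta\eta\big)\,dv\Big\},
\]
and $\omega(\eta)\to0$ as $\eta\to0$. This proves \eqref{kr} for $(H^n,L^n)$.

The set $G_M$ is open for locally uniform convergence, and $\Xi$ and $\Upsilon$ are lower semicontinuous. The two bounds on expectations therefore pass to limits in law, and so does \eqref{kr}.
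\epf

\begin{proposition}\label{exist}
There exist a weak solution of \eqref{eqH} and a white noise that satisfy \eqref{RK}.
\end{proposition}
\bpf Write $A^h(L)_s=\int\chi(t)h(L_s(t))\,dt$. By Lemma \ref{krylov}, $A^{f_n}(L^n)-A^{f_m}(L^n)\to0$ in probability, locally uniformly in $s$, as $n\ge m\to\infty$. For fixed $m$, the function $s\mapsto A^{f_m}(L^n)_s$ is Lipschitz with the constant of $f_m$. Hence $(A^{f_n}(L^n))$ is tight in $C(\R_+)$. By \eqref{eqH} and Lemma \ref{Ltight}, so is $(H^n)$. We view white noises as elements of $\R^{\mathbb N}$ through an orthonormal basis. Along a subsequence,
\[
(H^n,L^n,B^n,S^n,W^n)\Rightarrow(H,L,B,S,W),\qquad S\in[0,\infty].
\]

The occupation formula up to time $S$ passes to the limit. In particular $s\wedge S=\int L_s(t)\,dt$. In the filtration of $(H,L,B)$, the process $B$ is a continuous martingale with bracket $s\wedge S$, and we extend it beyond $S$ by an independent Brownian motion. For fixed $m$, $A^{f_m}(L^n)\Rightarrow A^{f_m}(L)$ jointly with the other variables. By Lemma \ref{krylov} for the limit, $A^{f_m}(L)\to A^f(L)$ in probability, locally uniformly. Thus \eqref{eqH} holds up to time $S$. If $S<\infty$, then $L_S(0)=x+1$; hence $S_x\le S$ in all cases.

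Fix $(r,a)$, and write the solutions of \eqref{flow} for $f_n$ and $f$ as functions $\Psi_n$ and $\Psi$ of the noise. By Lemma \ref{sde}(iii), $\Psi_n\to\Psi$ in probability. All $W^n$ have the same law, so Lusin's theorem gives $(L^n,\Psi_n(W^n))\Rightarrow(L,\Psi(W))$. Since \eqref{RK} defines a closed set of pairs $(L,Z^{r,a})$, it holds in the limit. It remains to stop $H$ and $L$ at $S_x$.
\epf

\section{Recovering the path from the noise, and proof of Theorems \ref{main} and \ref{reg}}\label{secP}
\noindent{\sc Proof of Theorem \ref{main} and Proposition \ref{exun}:}
Part (i) of the theorem combines Propositions \ref{profiles} and \ref{exist}. For part (ii), assume \eqref{RK}.

\step1 Let $0<a\le x$. For $s<S_a$ we have $L_s\le Z^{0,a}$, so $S_a\le\int_0^\infty Z_t^{0,a}dt$. If $S_a<\infty$, then $L_{S_a}\le Z^{0,a}$ by continuity, and $L_{S_a}\ge Z^{0,a'}$ for all rational $a'<a$. Letting $a'\uparrow a$ and using Lemma \ref{sde}(iii), we get $L_{S_a}=Z^{0,a}$. Thus $S_a=\int_0^\infty Z_t^{0,a}dt$ in all cases.

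If $Z^{0,a}$ hits $0$, this integral is finite. Conversely, if $S_a<\infty$, then $Z^{0,a}=L_{S_a}$ has compact support. For $K<\infty$, the process $Z^{0,a}$ is a critical Feller diffusion after time $K$, and so it hits $0$ a.s.

\step2 For rational $r,t\ge0$ and rational $a>0$ define, with $\sup\emptyset=0$,
\[
\ell^{r,a}(t):=\begin{cases}Z^{r,a}_t,&t\ge r,\\ \sup\{b\in\mathbb Q_{>0}:Z^{t,b}_r<a\},&t<r,\end{cases}
\qquad\Theta(r,a):=\liminf_{k\to\infty}\frac1k\sum_{j\ge0}\ell^{r,a}(j/k).
\]
These are measurable functions of $W$. Let $s\le S_x$ be finite.

Suppose that $L_s(r)<a$. Then $\ell^{r,a}(t)\ge L_s(t)$ for $t\ge r$ by \eqref{RK}. The same holds for $t<r$, because $b<L_s(t)$ implies $Z^{t,b}_r\le L_s(r)<a$. Hence $\Theta(r,a)\ge\int L_s(t)\,dt=s$.

Suppose that $L_s(r)>a$. Then $\ell^{r,a}(t)\le L_s(t)$ for $t\ge r$. The same holds for $t<r$, because $b>L_s(t)$ implies $Z^{t,b}_r\ge L_s(r)>a$. Hence $\Theta(r,a)\le s$. Applying this to a slightly smaller $s$, we even get $\Theta(r,a)<s$.

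Consequently $L_s(r)=\sup\{a\in\mathbb Q_{>0}:\Theta(r,a)<s\}$. By Step 1, $S_x$ is also a function of $W$. So $W$ determines $L$, and then $H$ through $\int_0^sH_v\,dv=\int tL_s(t)\,dt$. This proves (ii). Proposition \ref{exun} follows from (i) and (ii).
\epf

In \cite{LePW}, $S_a$ is defined with a strict inequality. For $a<x$ the two definitions agree a.s.: by \eqref{RK}, the profile at the later time is at most $Z^{0,a'}$ for all rational $a'>a$, and $Z^{0,a'}\to Z^{0,a}$ as $a'\downarrow a$.

\medskip
\noindent{\sc Proof of Theorem \ref{reg}:}
(i) If $f$ has locally bounded variation, then so does $A$, and $H$ is a semimartingale.

Conversely, let $H$ be a semimartingale. We work in its own filtration, in which $B$ stopped at $S_x$ is a martingale. Then $A$ is a continuous semimartingale. Its quadratic variation vanishes by \eqref{small}, so it has finite variation. Comparing the classical Tanaka formula with \eqref{T0}, we find that for all intervals $I\subset(0,K)$ with rational endpoints,
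\begin{equation}\label{dA}
\int_If(L_s(y))\,dy=\int_0^s\one_I(H_v)\,dA_v,\qquad s\le S_x .
\end{equation}

Fix $z>0$. By Lemma \ref{sde}(iv) and Theorem \ref{main}, with positive probability $S_x<\infty$ and $L_{S_x}>z$ on some open subinterval of $(0,K)$. Fix such an outcome. In this subinterval choose a level $r$ at which the distribution function of the finite measure $\nu(I)=\int_0^{S_x}\one_I(H_v)\,|dA_v|$ has a finite derivative $\nu'(r)$.

Let $0=z_0<z_1<\dots<z_k\le z$, where $f$ is continuous at $z_1,\dots,z_k$, and let $s_j=\tau^r_{z_j}$, with $s_0=0$. By \eqref{dA},
\[
\sum_j\Big|\int_I\big[f(L_{s_j}(y))-f(L_{s_{j-1}}(y))\big]dy\Big|\le\nu(I).
\]
Dividing by $|I|$ and shrinking $I$ to $r$ gives $\sum_j|f(z_j)-f(z_{j-1})|\le\nu'(r)$. By right-continuity, $f$ has bounded variation on $[0,z)$.

(ii) Let $X=B+\frac12A$. Up to $S_x$, the path $H$ is the Skorokhod reflection of $X$, and $X=H-\frac12L(0)$. After $S_x$, $X$ continues as an independent Brownian motion. The property in question is therefore equivalent to the local absolute continuity of the law of $X$ with respect to Wiener measure.

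If $f'\in L^2_{\rm loc}$, then by \eqref{occ} $A$ has the locally square integrable derivative $\chi(H_v)f'(L_v(H_v))$, and Proposition \ref{ac} applies.

Conversely, assume absolute continuity. By Proposition \ref{ac}, $H$ is a semimartingale, so \eqref{dA} holds. Uniqueness of the decomposition of $X$ gives $dA_v=\dot A_v\,dv$ with $\dot A\in L^2_{\rm loc}$. We repeat the argument in (i) with $\nu(I)=\int_0^{S_x}\one_I(H_v)\dot A_v^2\,dv$. The Cauchy--Schwarz inequality yields
\[
\Big|\int_I\big[f(L_{s_j})-f(L_{s_{j-1}})\big]dy\Big|^2\le\int_I\big(L_{s_j}-L_{s_{j-1}}\big)dy\ \int_{s_{j-1}}^{s_j}\one_I(H_v)\dot A_v^2\,dv .
\]
Hence $\sum_j|f(z_j)-f(z_{j-1})|^2/(z_j-z_{j-1})\le\nu'(r)$. By right-continuity this extends to all partitions in $[0,z)$. By the criterion of F.~Riesz, $f$ is absolutely continuous there, with $f'\in L^2$.
\epf

\begin{remark}\label{sharp}
Let $f$ be regulated, with $f(0)=0$ and $f\ge\sigma^2/2$ on some interval $(0,z_0)$. Then \eqref{new} has no weak solution.

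To see this, let $\sigma=2$ and suppose that $H$ is a solution. Take $M<z_0\wedge K$ and $\tau=\rho_M>0$. Proposition \ref{tanaka} and Lemma \ref{noise} do not use the upper bound in \eqref{hyp}. So \eqref{plus} holds for $V=L_\tau$ and $D'=\emptyset$. Comparing it with the expectation of \eqref{T}, we get
\[
\E\,\big|\{y<H_\tau:L_\tau(y)=0\}\big|=0.
\]
Hence $A_\tau\ge2H_\tau$, and \eqref{eqH} forces $B_\tau\le0$ a.s. This contradicts $\E B_\tau=0$ and $\E B_\tau^2=\E\tau>0$.
\end{remark}

\section{Appendix}
\subsection{Equations with measurable drift driven by a white noise}
Consider the equation
\begin{equation}\label{Y}
Y_t=a+\int_r^t\chi(y)b(Y_y)\,dy+2\int_r^t\int_0^{Y_y}W(dy,du).
\end{equation}
By Theorems 2.1 and 2.5 of \cite{DL}, an equation with this noise term and a time-homogeneous Lipschitz drift that is nonnegative at $0$ has a pathwise unique nonnegative strong solution, for every $a\ge0$. Applied on the intervals where $\chi$ is constant, this covers $Y^g$ and the backward equations of Section \ref{secR}.

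The next lemma uses the classical methods of Zvonkin \cite{Zv} and Le Gall \cite{LG}. In it, all drifts are Borel, locally bounded, and bounded above by a multiple of $1+z$.

\begin{lemma}\label{sde}
Let $a>0$.

{\rm(i)} Equation \eqref{Y} has a pathwise unique strong solution $Y$ absorbed at $0$.

{\rm(ii)} Let $a_n\to a$, and let $b_n\to b$ in $L^1_{\rm loc}$, with $b_n$ locally bounded uniformly in $n$. Let $\zeta_\eta$ be the exit time of $Y$ from $(\eta,1/\eta)$. Then the corresponding solutions $Y^n$ converge to $Y$ in probability, uniformly on $[r,R\wedge\zeta_\eta]$, for all $R$ and $\eta$.

{\rm(iii)} If in addition $b_n(z),b(z)\le\delta+\theta z$ with $0\le\delta<2$ and $\theta>0$, then the absorbed solutions converge in probability, uniformly on $[r,R]$.

{\rm(iv)} If $b$ satisfies this bound and $r<K$, then for every $z$, with positive probability $Y$ exceeds $z$ before time $K$ and is later absorbed.
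\end{lemma}
\bpf Let $Y,Y'$ be solutions for $(a,b)$ and $(a',b')$. Let $I\subset(0,\infty)$ be a compact interval containing $a$ and $a'$, and let $S\le R$ be a stopping time up to which both solutions stay in $I$. We claim that
\begin{equation}\label{stab}
\E|Y_S-Y'_S|\le C\Big(|a-a'|+\int_I|b-b'|\,dz\Big),
\end{equation}
where $C$ depends only on $I$, $R$ and a bound for $|b|+|b'|$ on $I$.

We may treat the intervals $\{\chi=1\}$ and $\{\chi=0\}$ one after the other, and the second is the case $b=b'=0$. So let $\chi=1$. Choose $u$ with $u'(z)=\exp(-\int_1^zb(w)/(2w)\,dw)$. On $I$ the function $u'$ is Lipschitz and bounded below, and $2zu''+bu'=0$ a.e. By the It\^o--Tanaka formula, $U=u(Y)-u(Y')$ has drift $u'(Y')(b-b')(Y')$, and
\[
\frac{d\langle U\rangle}{dt}=4\int_0^\infty\big(u'(Y)\one_{\{w\le Y\}}-u'(Y')\one_{\{w\le Y'\}}\big)^2dw\le C|U|.
\]
Thus $U$ has no local time at $0$ (\cite{RY}, Lemma IX.3.3), and $\E|U_S|\le\E|U_r|+C\,\E\int_r^S|b-b'|(Y'_t)\,dt$. The expected local times of $Y'$ up to $S$ are bounded, by Tanaka's formula. The occupation formula now gives \eqref{stab}.

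Stopping when $|Y-Y'|$ first reaches a given value, we deduce from \eqref{stab} both pathwise uniqueness and, with $I=[\eta/2,2/\eta]$, assertion (ii). Weak existence up to $\zeta_\eta$ follows from the case $b=0$ by Girsanov's theorem. Strong existence then follows from the Yamada--Watanabe theorem. For a suitable $C$, the process $e^{-Ct}(1+Y_t)$ is a positive local supermartingale. Hence $Y$ does not explode, and it tends to $0$ at $\lim_{\eta\to0}\zeta_\eta$ if this time is finite. This proves (i).

For (iii) put $\pi(z)=\int_0^zw^{-\delta/2}e^{-\theta w/2}dw$, which is finite because $\delta<2$. The processes $\pi(Y^n)$ and $\pi(Y)$ are nonnegative supermartingales. From a value below $2\eta$, each of $Y^n$ and $Y$ therefore reaches a level $c$ with probability at most $\pi(2\eta)/\pi(c)$. Combine this with (ii) and let $\eta\to0$.

For (iv), Girsanov's theorem shows that $Y$ exceeds $z$ before time $K$ with positive probability. By the usual comparison theorem, $Y$ is afterwards dominated by the solution with drift $\delta+\theta z$. That solution is a space-time transform of a squared Bessel process of dimension $\delta<2$, so it hits $0$ with positive probability.
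\epf

\subsection{Absolute continuity with respect to Wiener measure}
The following facts are proved in Chapter 7 of \cite{LS}.

\begin{proposition}\label{ac}
Suppose that $X_s=B_s+\int_0^s\phi_v\,dv$, where $B$ is a Brownian motion in some filtration and $\phi$ is progressive with $\int_0^s\phi_v^2\,dv<\infty$ a.s.\ for all $s$. Then on every bounded time interval the law of $X$ is absolutely continuous with respect to Wiener measure. Conversely, every continuous process with this absolute continuity property has such a decomposition in its own filtration.
\end{proposition}

\end{document}
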